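\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\dist}{dist}
\newcommand{\spc}{\textnormal{\textsc{spc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pname}[1]{\textnormal{\textsc{#1}}}
\newcommand{\kc}{\pname{$k$-Center}}

\title{The Price of Beating Factor 2 for $k$-Center\\ in Low Highway Dimension Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \kc{} problem on graphs of highway dimension $h$, a model for
transportation networks. Feldmann [Algorithmica 2019] asked whether a
$(2-\eps)$-approximation can be computed in time $f(h)\cdot n^{O(1)}$. We show
that this is impossible unless P=NP: beating the factor $2$ is NP-hard on
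unweighted planar graphs whose highway dimension, skeleton dimension, doubling
dimension, and degree are all bounded by an absolute constant.

We then determine how much time it takes to get below $2$. With
$D=h^{O(1)}k^{1-1/O(\log h)}$, we compute a $(1+\eps)$-approximation in time
$(2/\eps)^D\cdot n^{O(1)}$ and an optimum solution in time~$n^D$. Under ETH, for
every large fixed $h$ the exponent $k^{1-\Theta(1/\log h)}$ is best possible in
both cases, and in the first case even for $(2-\eps)$-approximations. If
$(1+\eps)k$ centers may be opened, we obtain an approximation scheme with
parameter $h$ alone. The algorithms only assume that locally sparse shortest path
covers exist. Finally, we prove that under this definition it is NP-hard to
decide whether the highway dimension is at most a fixed constant.
\end{abstract}

\section{Introduction}

An instance of the \kc{} problem consists of an integer $k\geq 1$ and a connected
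$n$-vertex graph $G=(V,E)$ with positive rational edge lengths. We write
$\dist(u,v)$ for the shortest-path distance, $B_v(r)=\{u\mid\dist(u,v)\leq r\}$
for a ball, and $B_X(r)=\bigcup_{v\in X}B_v(r)$ for $X\subseteq V$. The task is to
choose a set $C$ of at most $k$ \emph{centers} of minimum \emph{cost}, where the
cost is the least $\rho$ with $B_C(\rho)=V$. A $2$-approximation can be found in
polynomial time~\cite{HS86}, and in general graphs any better factor is NP-hard
to achieve.

Since the problem describes the placement of facilities in a transportation
network, one may hope that the structure of such networks helps. The
\emph{highway dimension} of Abraham et al.~\cite{AFGW10} expresses this structure
by demanding that long shortest paths pass through a sparse set of hubs. We use
the definition from Feldmann's paper on \kc{}~\cite{Fel19}.

\begin{dfn}\label{dfn:hd}
A \emph{shortest path cover} for scale $r>0$ is a set $\spc(r)\subseteq V$ of
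\emph{hubs} that hits every shortest path with length in $(r,2r]$. It is
\emph{locally $h$-sparse} if every ball of radius $2r$ contains at most $h$ hubs.
The \emph{highway dimension} of $G$ is the least $h$ such that every scale has a
locally $h$-sparse shortest path cover.
\end{dfn}

The original definition~\cite{AFGW10} asks, for every ball of radius $\beta r$
with $\beta=4$, for $h$ vertices hitting all shortest paths in the ball that are
longer than $r$. Most approximation schemes need $\beta>4$~\cite{FFKP18,BKS18,FS21},
and there are two further variants~\cite{ADFGW11,ADFGW16}. Each of these
implies the existence of locally sparse shortest path covers, so
Definition~\ref{dfn:hd} is the most general among them.

Feldmann~\cite{Fel19} gave a $3/2$-approximation for \kc{} with running time
$2^{O(kh\log h)}\cdot n^{O(1)}$, and proved that beating the factor $2$ is NP-hard
when $h=O(\log^2 n)$. This leaves out the case that the model is meant for, in
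which $h$ is a constant and $k$ may be large. The main open problem
of~\cite{Fel19} is whether a $(2-\eps)$-approximation can be found in time
$f(h)\cdot n^{O(1)}$. Feldmann and Marx~\cite{FM20} point out that not even an
approximation scheme was excluded, and Blum~\cite{Blu19} asks the same question
for graphs of constant skeleton dimension. Our first result answers these
questions, even if the common models of road networks are imposed together.

\begin{thm}\label{thm:planar}
There is a constant $h_0$ such that it is NP-hard to distinguish \kc{} instances
of cost $1$ from those of cost at least $2$, on planar graphs with unit edge
lengths, maximum degree at most~$7$, and highway dimension at most $h_0$. These
graphs also have constant highway dimension in the sense of each
of~\cite{AFGW10,ADFGW11,ADFGW16,FFKP18}, constant skeleton dimension, and
constant doubling dimension.
\end{thm}

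So, unless P=NP, any algorithm that beats the factor $2$ needs time
superpolynomial in $k$, and the question becomes how much. The published
algorithms~\cite{Fel19,BKS18} take time at least exponential in~$k$. Our main
algorithmic result is that a sublinear power of $k$ in the exponent suffices.
Throughout, $h\geq 2$ is an upper bound on the highway dimension, and logarithms
have base~$2$.

\begin{thm}\label{thm:alg}
There is a bound $D=h^{O(1)}k^{1-1/O(\log h)}$ such that \kc{} on graphs of highway
dimension at most $h$ can be solved optimally in time $n^{D}$, and
$(1+\eps)$-approximated in time $(2/\eps)^{D}\cdot n^{O(1)}$ for any
$\eps\in(0,1]$.
\end{thm}

The algorithms are deterministic, and they need neither $h$ nor any shortest
path cover as input. The dependence of the exponent on $\log h$ is inherent.

\begin{thm}\label{thm:lower}
There is a constant $c>0$ such that the following holds for every sufficiently
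large fixed~$h$. On graphs of highway dimension at most $h$, \kc{} is W[1]-hard
for parameter $k$, and unless the exponential time hypothesis (ETH) fails, it has
\begin{enumerate}
\item no $(2-\eps)$-approximation in time $2^{O(k^{1-c/\log h})}\cdot n^{O(1)}$,
for any $\eps>0$, and
\item no exact algorithm with running time $f(k)\cdot n^{O(k^{1-c/\log h})}$, for
any computable $f$.
\end{enumerate}
The same is true for each of the definitions in~\cite{AFGW10,ADFGW11,FFKP18}.
\end{thm}

Under ETH, this determines the complexity of the problem for every large fixed
$h$ and every fixed approximation factor $\alpha$, up to the constant in front of
$1/\log h$. Omitting factors in the exponent that depend only on $h$ and
$\alpha$, the picture is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|ccc}
factor & $\alpha=1$ & $1<\alpha<2$ & $\alpha\geq 2$\\\hline
time & $n^{k^{1-\Theta(1/\log h)}}$ & $2^{k^{1-\Theta(1/\log h)}}\cdot n^{O(1)}$ &
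$n^{O(1)}$
\end{tabular}
\end{center}

The lower bounds rely on the budget $k$ being strict. Once it may be exceeded
slightly, the parameter $h$ alone is enough.

\begin{thm}\label{thm:bicriteria}
Let $\rho^*$ be the optimum \kc{} cost in a graph of highway dimension at most~$h$,
and let $\eps\in(0,1]$. A set of at most $(1+\eps)k$ centers of cost at most
$(1+\eps)\rho^*$ can be computed in time $2^{(h/\eps)^{O(\log h)}}\cdot n^{O(1)}$,
and one of cost at most $\rho^*$ in time $n^{(h/\eps)^{O(\log h)}}$.
\end{thm}

For a running time of the form $f(h,\eps)\cdot n^{O(1)}$ both relaxations are
needed. Theorem~\ref{thm:planar} shows this for the number of centers. For the
cost it follows from the W[1]-hardness in Theorem~\ref{thm:lower}, by taking
$\eps<1/k$.

\subsection{Used techniques}

Given a radius $\rho$, call two vertices \emph{linked} if their distance is at
most $\rho$. Then \kc{} asks for a dominating set in the graph of links. This
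graph has large cliques, and so it has no small separators. We therefore let a
single vertex $y$, a \emph{portal}, account for all links $uv$ with
$\dist(u,y)+\dist(y,v)\leq\rho$. A dynamic program only needs to know the distance
from $y$ to the nearest center. We prove that few portals break the graph of
links into parts that behave like graphs of small treedepth.

The difficulty is that Definition~\ref{dfn:hd} says little about the volume of
balls. A star with each edge subdivided once has highway dimension at most $2$
and radius $2$, yet it needs $(n-1)/2$ balls of radius~$1$. The towns
decomposition of~\cite{FFKP18} is not available either, as it requires $\beta>4$.
Our substitute is Lemma~\ref{lem:shrink}. Given a set covered by few balls of
radius~$R$, we select the hubs near the centers of these balls, and then the hubs
near the selected hubs. Each link that is not accounted for is now short compared
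to its distance from the first group of hubs. This forces every remaining
component either to lie in one ball of radius $3R/4$, or to stay within distance
$0.9R$ of that group. Each such step costs a factor $h^{O(1)}$, which gives
polynomial growth of degree $O(\log h)$. Region growing, in the style
of~\cite{Awe85}, then yields the decomposition.

For hardness, the reduction in~\cite{Fel19} adds shortcuts to a doubling metric
while preserving all distances up to a factor $1+\eps$. But a \kc{} reduction only
has to preserve distances of the order of $\rho$, and so the roads of each scale
may be faster than those of the previous scale by a constant factor. Speed
hierarchies of this kind were proposed as generative models for road networks by
Abraham et al.~\cite{AFGW10} and by Aldous~\cite{Ald14}. Our
Lemma~\ref{lem:highways} adapts the model of~\cite{AFGW10} so that it can be put
on top of a hard instance. Shortcuts destroy planarity, however. For
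Theorem~\ref{thm:planar} we design a finite subdivision rule (cf.~\cite{CFP01}) in
which walking around a face is always strictly shorter than crossing it. The rule
generates unweighted planar graphs of constant highway dimension and treewidth
$n^{\Omega(1)}$.

\subsection{Generalizations and further results}

In Section~\ref{sec:general} we extend Theorem~\ref{thm:alg} to
\pname{weighted $k$-Center} and \pname{$k$-Supplier}. Our hardness technique also
applies to another question from~\cite{Fel19}, namely whether computing the
highway dimension is fixed-parameter tractable. For Definition~\ref{dfn:hd} there
is not even an $n^{f(h)}$ time algorithm, unless P=NP.

\begin{thm}\label{thm:recognition}
There is a constant $M$ such that it is NP-hard to decide whether a given graph
has highway dimension at most $M$ according to Definition~\ref{dfn:hd}.
\end{thm}

\subsection{Related work}

For $\beta>4$, Becker et al.~\cite{BKS18} give an approximation scheme for \kc{}
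with parameters $k$ and~$h$, which Feldmann and Vu~\cite{FV22} extend to
\pname{$k$-Supplier} with outliers. Feldmann and Marx~\cite{FM20} prove
W[1]-hardness for the combined parameter $(k,h)$ on planar graphs, and exclude
running times $f(k,h)\cdot n^{o(\sqrt{k+h})}$ under ETH. In their instances $h$
grows with $k$. Blum~\cite{Blu19} shows that beating the factor $2$ is NP-hard
for skeleton dimension $O(\log^2 n)$. Problems whose objective is a sum of
distances behave differently: for constant $h$ and $\beta>4$ there are
polynomial-time approximation schemes for \pname{$k$-Median}~\cite{FS21} and for
\pname{Travelling Salesman}~\cite{FF25}. The latter holds even for a relaxed
definition based on approximate shortest paths, which we do not consider here.

Our results parallel what is known for other models. In $\mathbb{R}^d$, Agarwal
and Procopiuc~\cite{AP02} solve \kc{} in time $n^{O(k^{1-1/d})}$ and give an
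approximation scheme with the same power of $k$ in the exponent. Chitnis and
Saurabh~\cite{CS22} prove corresponding lower bounds using the framework of Marx
and Sidiropoulos~\cite{MS14}. Planar graphs admit an $n^{O(\sqrt k)}$ time
algorithm~\cite{MP15} and an efficient bicriteria approximation
scheme~\cite{FKS19}.

Blum et al.~\cite{BDFGZ22} show that optimizing the sparsity of a shortest path
cover for one given scale is NP-hard even for constant sparsity, and they give an
$O(\log n)$-approximation. Their hard instances are not known to have sparse
covers on the other scales, which is what Theorem~\ref{thm:recognition} requires.

\section{Highway dimension versus treedepth}\label{sec:structure}

In this section we fix a radius $\rho>0$ and scale the edge lengths so that
$\rho=1$.

\begin{dfn}
A \emph{link} is a pair $uv$ of distinct vertices with $\dist(u,v)\leq 1$. A
vertex $y$ \emph{serves} the link if $\dist(u,y)+\dist(y,v)\leq 1$, and a set
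serves it if one of its vertices does. For $A,S\subseteq V$, the
\emph{$S$-pieces} of $A$ are the connected components of the graph on $A$ formed
by the links that $S$ does not serve.

A \emph{portal tree} for $A$ is a rooted tree whose leaves are the vertices of
$A$, and in which every inner node $t$ carries a \emph{portal} $\pi(t)\in V$, such
that each link within $A$ is served by the portal of some common ancestor of its
ends. Its \emph{depth} is the largest number of inner nodes on a root-leaf path.
\end{dfn}

Portals may repeat and need not belong to $A$. Suppose that $A$ is partitioned
into parts with portal trees of depth at most $D$, and that $S$ serves all links
between different parts. We can then \emph{glue} these trees, by hanging them
below a path whose nodes carry the vertices of $S$. The result is a portal tree
for $A$ of depth at most $D+\max\{|S|,1\}$. The goal of this section is the
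following decomposition.

\begin{thm}\label{thm:decomp}
Given $G$, $k$, and an integer $T\geq 2$, in time polynomial in the input size
and $T$ we can either correctly report that $k$ balls of radius $1$ cannot cover
$V$, or compute
\begin{enumerate}
\item a partition of $V$, with a portal tree of depth $T^{O(\log h)}$ for each
part, and
\item a set $S$ of at most $h^{O(1)}k/\sqrt T$ vertices serving all links between
different parts.
\end{enumerate}
\end{thm}

We fix a \emph{canonical} shortest path between any two vertices, by adding
$2^{-j}$ times an infinitesimal to the length of the $j$th edge. This is only a
tie-breaking rule: lengths and balls always refer to the original graph. Unique
shortest paths form a set system of VC-dimension at most $2$, which has the
following consequence.

\begin{thm}[\cite{ADFGW11,BG95}]\label{thm:vc}
If a given family of canonical paths has a hitting set of size at most $h$, then
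a hitting set of size $O(h\log h)$ can be computed in polynomial time.
\end{thm}

We never compute a locally sparse cover. It will be enough to bound the total
number of hubs that we select near a given set.

\begin{lem}\label{lem:hubs}
Given $X\subseteq V$ and $R>0$, we can compute in polynomial time a set
$X^+\supseteq X$ of size $h^{O(1)}|X|$ that hits every canonical path that has
length $\ell\in(R/9,4R]$ and lies in $B_X(1.9\ell)$.
\end{lem}
\begin{proof}
The range $(R/9,4R]$ is covered by $O(1)$ intervals $(r,\frac{20}{19}r]$. Fix one
of them, and let $\mathcal P$ consist of the paths to be hit that have their
length in it. These paths lie in $B_X(2r)$, and so they are hit by
$\spc(r)\cap B_X(2r)$, which has at most $h|X|$ vertices. Thus a maximal family
of vertex-disjoint paths in $\mathcal P$ has at most $h|X|$ members. Let $Z$ be
the set of their endpoints.

Every $Q\in\mathcal P$ meets a path of this family, in a vertex at distance at
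most $\frac{10}{19}r$ from some $z\in Z$. Hence $Q$ lies in
$B_z(\frac{30}{19}r)\subseteq B_z(2r)$. For each $z\in Z$, the paths of
$\mathcal P$ inside $B_z(2r)$ are hit by the at most $h$ hubs in this ball, and
Theorem~\ref{thm:vc} finds $O(h\log h)$ vertices that hit them. We add all these
vertices to $X$, which makes $O(h^2\log h)|X|$ in total.
\end{proof}

We write $X^{++}=(X^+)^+$, where both steps use the same $R$. Relative to $X$ and
$R$, a link $uv$ is \emph{short} if
\[
\dist(u,v)\leq\min\{\dist(u,X^+),\dist(v,X^+)\}+R/9 .
\]

\begin{lem}\label{lem:shrink}
Let $R\geq 1/4$ and $A\subseteq B_X(R)$.
\begin{enumerate}
\item Every link within $A$ that is not short is served by $X^{++}$.
\item If the short links within a set $K\subseteq A$ connect $K$, then
$K\subseteq B_v(3R/4)$ for some $v\in K$, or $K\subseteq B_{X^+}(0.9R)$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first claim, let $uv$ be a link of length $\ell>a+R/9$, where
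$a=\dist(u,X^+)$. Since $X\subseteq X^+$ we have $a\leq R$. So $\ell>10a/9$,
i.e., $a<0.9\ell$, and the canonical $u$-$v$-path lies in $B_{X^+}(1.9\ell)$. Also
$R/9<\ell\leq 1\leq 4R$. The path therefore contains a vertex of $X^{++}$, and
this vertex serves $uv$.

For the second claim, assume that the first alternative fails and take any
$v\in K$. Some short link $w'w$ within $K$ leaves $B_v(3R/4)$, say
$\dist(v,w')\leq 3R/4<\dist(v,w)$. For $\ell=\dist(v,w)$ we get
\begin{equation}\label{eq:shrink}
\ell\leq 3R/4+\dist(w,X^+)+R/9\leq 2R .
\end{equation}
Every vertex of the canonical $v$-$w$-path is within distance $\ell/2$ of $v$ or
$w$. Hence it is within distance $R+\ell/2<(\frac43+\frac12)\ell<1.9\ell$ of $X$.
So the path contains some $y\in X^+$, and by~\eqref{eq:shrink},
\[
\dist(v,y)=\ell-\dist(y,w)\leq\ell-\dist(w,X^+)\leq 3R/4+R/9<0.9R .\qedhere
\]
\end{proof}

We iterate this lemma in two ways. On large scales it bounds the growth of
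connected sets, without any use of portals.

\begin{lem}\label{lem:growth}
If $R\geq 9$ and the links within a set $K\subseteq B_x(R)$ connect $K$, then $K$
is covered by $R^{O(\log h)}$ balls of radius $9$.
\end{lem}
\begin{proof}
If $K\subseteq B_X(R')$ with $R'\geq 9$, then every link is short relative to $X$
and $R'$. In both alternatives of Lemma~\ref{lem:shrink}, $K$ is covered by
$h^{O(1)}|X|$ balls of radius $0.9R'$. Starting from $X=\{x\}$, the radius drops
below $9$ after $O(\log R)$ steps.
\end{proof}

With portals, the iteration can be continued until no link is left.

\begin{lem}\label{lem:split}
Given $A\subseteq B_X(R)$ with $R\geq 1/2$, we can compute in polynomial time a
set $S$ of size $(4R)^{O(\log h)}|X|$ such that every $S$-piece of $A$ lies in a
ball of radius $3R/4$.
\end{lem}
\begin{proof}
Let $R_i=0.9^iR$, and let $m=O(\log 4R)$ be the first index with $R_m\leq 0.3$.
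Note that $R_m>1/4$. Put $X_0=X$ and $X_{i+1}=X_i^{++}$, computed with radius
$R_i$. The set $S=X_{m+1}$ contains every $X_i$ and has the claimed size.

Let $A_0=A$. For $i<m$, obtain $A_{i+1}$ from $A_i$ by discarding those
$X_{i+1}$-pieces of $A_i$ that lie in a ball of radius $3R/4$. If
$A_i\subseteq B_{X_i}(R_i)$, then by Lemma~\ref{lem:shrink} each $X_{i+1}$-piece of
$A_i$ is connected by short links, and the pieces that we keep lie in
$B_{X_{i+1}}(R_{i+1})$. By induction, $A_m\subseteq B_{X_m}(R_m)$. Moreover, an
$S$-piece of $A$ that is contained in $A_i$ lies inside a single $X_{i+1}$-piece
of~$A_i$. So every $S$-piece of $A$ is contained in a discarded piece or in $A_m$.

It remains to see that $S$ serves every link $uv$ within $A_m$, since then the
$S$-pieces in $A_m$ are single vertices. If $uv$ is not short relative to $X_m$
and $R_m$, this is Lemma~\ref{lem:shrink}. Otherwise
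$\dist(u,v)\leq\frac{10}{9}R_m$, and a vertex $x\in X_m$ closest to $u$ satisfies
$\dist(u,x)+\dist(x,v)\leq\frac{28}{9}R_m<1$.
\end{proof}

\begin{lem}\label{lem:local}
Given $A\subseteq B_x(R)$ with $R\geq 1/2$, a portal tree for $A$ of depth
$(4R)^{O(\log h)}$ can be computed in polynomial time.
\end{lem}
\begin{proof}
In a ball of radius at most $1/2$ the center of the ball serves all links, so
depth $1$ suffices. For larger $R$, apply Lemma~\ref{lem:split} with $X=\{x\}$,
recurse on the $S$-pieces with radius $3R/4$, and glue the resulting trees. The
recursion has $O(\log 4R)$ levels, and each adds $(4R)^{O(\log h)}$ to the depth.
The sets handled on one level are disjoint, so the running time is polynomial.
\end{proof}

We now cut the graph into parts of radius $O(T)$.

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
We maintain the set $W$ of vertices that are not yet in a part, starting from
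$W=V$. Each round removes one part from $W$, adds vertices to $S$, and
\emph{marks} some vertices of the part.

\emph{One round.} Pick $x\in W$. For $0\leq j\leq 2T$, let $K_j$ be the set of
vertices that can be reached from $x$ by a chain of links inside $B_x(30j)$. The
chain may use vertices outside of $W$. For $j<2T$ these sets have the following
property.
\begin{itemize}
\item[$(*)$] A chain of links that starts at $u\in K_j$ and stays in $B_u(30)$ is
contained in $K_{j+1}$.
\end{itemize}
Let $A_0=\{x\}$ and $A_j=(K_j\setminus K_{j-1})\cap W$. Choose a maximal set
$X_j\subseteq A_j$ with pairwise distances greater than $18$, so that
$A_j\subseteq B_{X_j}(18)$. Put $\sigma_j=\sum_{i\leq j}|X_i|\geq 1$. A ball of
radius $9$ contains at most one vertex of each $X_j$. Thus Lemma~\ref{lem:growth},
applied to $K_{2T}$, gives $\sigma_{2T}\leq h^{c\log T}$ for an absolute
constant~$c$.

Now fix the index $j\in\{2,\ldots,2T\}$ that minimizes $\eta=|X_j|/\sigma_{j-2}$.
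Then $\sigma_i\geq(1+\eta)\sigma_{i-2}$ for all $i\in\{2,\ldots,2T\}$, and so
$(1+\eta)^T\leq h^{c\log T}$. With $z=(\log T)/T\in[0,1]$, convexity yields
\[
\eta\leq h^{cz}-1\leq zh^c\leq 2h^c/\sqrt T .
\]
Apply Lemma~\ref{lem:split} to $A_j$ and $X_j$ with $R=18$. This gives a set
$S_x$ of size
\begin{equation}\label{eq:charge}
h^{O(1)}|X_j|\leq h^{O(1)}\sigma_{j-2}/\sqrt T
\end{equation}
such that the $S_x$-pieces of $A_j$ have diameter at most $27$. The new part $Z$
consists of $K_{j-1}\cap W$ and of all $S_x$-pieces of $A_j$ that have a link to
$K_{j-1}$. We add $S_x$ to $S$, mark the $\sigma_{j-2}$ vertices of
$X_0\cup\dots\cup X_{j-2}$, and remove $Z$ from $W$. As $Z\subseteq B_x(60T)$,
Lemma~\ref{lem:local} provides a portal tree for $Z$ of depth $T^{O(\log h)}$.

\emph{Links between parts.} Consider a link $uv$ with $u\in Z$ and
$v\in W\setminus Z$. Note that $v\notin K_{j-1}$. If $u$ were in $K_{j-1}$, then
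$v\in A_j$ by $(*)$, and the piece of $v$ would belong to $Z$. So $u$ lies in a
piece that is linked to some $u'\in K_{j-1}$. The chain from $u'$ through this
piece to $v$ stays in $B_{u'}(29)$, and $(*)$ again gives $v\in A_j$. Hence $u$
and $v$ are in different $S_x$-pieces of $A_j$, which means that $S_x$
serves~$uv$.

\emph{The size of $S$.} We claim that every ball $B$ of radius $1$ contains at
most two marked vertices. Consider the first round that marks a vertex of $B$,
and the least $i\leq j-2$ such that $X_i$ meets $B$. Any two vertices of $B$ are
joined by a chain of at most two links, so $(*)$ gives
$B\subseteq K_{i+1}\subseteq K_{j-1}$. Thus no vertex of $B$ is left in $W$ after
this round. Within the round, $B$ can only meet $X_i$ and $X_{i+1}$, each in at
most one vertex. This proves the claim.

If more than $2k$ vertices get marked, we may therefore report that no cover by
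$k$ balls exists. Otherwise, summing~\eqref{eq:charge} over all rounds gives
$|S|\leq h^{O(1)}k/\sqrt T$.
\end{proof}

\section{The exact and approximation algorithms}\label{sec:alg}

A portal tree supports the kind of dynamic program that is known for \kc{} on
graphs of bounded treewidth (cf.~\cite{KLP19}). We keep the normalization
$\rho=1$.

\begin{lem}\label{lem:dp}
Let a portal tree for $A$ of depth at most $D\geq 1$ and a set $U\subseteq A$ be
given. A smallest set $C\subseteq A$ with $U\subseteq B_C(1)$ can be computed in
time $n^{O(D)}$. A set $C'\subseteq A$ with $|C'|\leq|C|$ and
$U\subseteq B_{C'}(1+\eps)$ can be computed in time
$(2/\eps)^{O(D)}\cdot n^{O(1)}$.
\end{lem}
\begin{proof}
Insert a node with portal $v$ directly above each leaf $v$. For a vertex $c$ and
an inner node~$t$, let $d(c,t)=\dist(c,\pi(t))$ in the exact case. In the
approximate case, round this value down to a multiple of $\eps$. Say that $c$
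\emph{reaches} $u$ if some inner node $t$ above both has
$d(c,t)+\dist(\pi(t),u)\leq 1$. If $\dist(c,u)\leq 1$, then $c$ reaches $u$. If
$c$ reaches $u$, then $\dist(c,u)$ is at most $1$ in the exact case and at most
$1+\eps$ in the approximate case. So it suffices to find a smallest set of
centers that reaches all of $U$.

We assign to each inner node $t$ a value $a(t)$, which is either $\infty$ or one
of the numbers $d(c,t)$ that are at most $1$. This leaves $q\leq n+1$ options in
the exact case and $q\leq 1/\eps+2$ in the approximate case. A center $c$ below
$t$ \emph{witnesses} $t$ if $d(c,t)\leq a(t)$. A set of centers reaches all of
$U$ if and only if there is an assignment such that
\begin{enumerate}
\item every $u\in U$ has an ancestor $t$ with $a(t)+\dist(\pi(t),u)\leq 1$, and
\item every node of finite value is witnessed.
\end{enumerate}
For the ``only if'' direction, let $a(t)$ be the minimum of $d(c,t)$ over the
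centers below $t$, or $\infty$ if there is none with $d(c,t)\leq 1$. The other
direction is immediate.

The table has an entry for each node $t$, each assignment to the proper ancestors
of $t$, and each subset $Q$ of these ancestors. The entry is the least number of
centers in the subtree of $t$ that witness all nodes of $Q$ and for which both
conditions can be met within this subtree. At a leaf we try both options of
opening a center or not. At an inner node $t$ we try each value $a(t)$, add $t$
to $Q$ if the value is finite, and distribute $Q$ among the children. The best
distribution is found by adding one child at a time, which takes $O(3^{D+1})$
steps per child. The total time is $(2q)^{O(D)}\cdot n^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume $k<n$, so that the optimum cost $\rho^*$ is one of the
$\binom n2$ pairwise distances. We try these values $\rho$ in increasing order.
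For each of them we run Theorem~\ref{thm:decomp} for all $T\in\{2,\ldots,k+1\}$,
and skip $\rho$ if some run reports that there is no cover. Otherwise we glue the
trees of each run to a portal tree for $V$, and keep one of least depth.

Let $c\geq 1$ be a constant such that the parts have depth at most $T^{c\log h}$,
and let $\delta=1/(2c\log h)$. For $T=\lfloor k^\delta\rfloor+1\leq 2k^\delta$ the
glued tree has depth at most
\[
h^{O(1)}k^{1-\delta/2}+h^c\sqrt k\;\leq\; h^{O(1)}k^{1-1/O(\log h)} .
\]
We apply Lemma~\ref{lem:dp} with $U=V$, and stop as soon as it returns at most $k$
centers. This happens at the latest for $\rho=\rho^*$, so the cost is at most
$\rho^*$ or $(1+\eps)\rho^*$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicriteria}]
Again we try the values $\rho$ in increasing order. We run
Theorem~\ref{thm:decomp} for $T=2,4,8,\ldots$ until it reports that there is no
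cover, in which case we skip $\rho$, or until $|S|\leq\eps k$. This ends with
$T=(h/\eps)^{O(1)}$, so the parts have depth $(h/\eps)^{O(\log h)}$. We open a
center at each vertex of $S$, and apply Lemma~\ref{lem:dp} to each part $A$ with
$U=A\setminus B_S(1)$. We stop if at most $(1+\eps)k$ centers are opened in total.

Both ends of a link served by $S$ lie in $B_S(1)$. Hence no vertex of $U$ has a
link that leaves~$A$. For $\rho=\rho^*$ and an optimum solution $C^*$, the set
$C^*\cap A$ therefore covers $U$. Summing over the parts, we open at most
$|S|+|C^*|\leq(1+\eps)k$ centers, and so we stop at some $\rho\leq\rho^*$.
\end{proof}

\section{Hardness results}\label{sec:hard}

To treat several definitions at once, we say that a class of graphs has
\emph{uniformly sparse hubs} if there is a function $s$ with the following
property. For each graph of the class and each $r>0$, some set $Y(r)$ hits all
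shortest paths longer than $r$ and has at most $s(\beta)$ vertices in any ball of
radius~$\beta r$, for all $\beta\geq 1$. The highway dimension is then at most
$s(2)$ by Definition~\ref{dfn:hd}, at most $s(4)$ in the sense
of~\cite{AFGW10,ADFGW11}, and at most $s(\beta)$ in the sense of~\cite{FFKP18}.

\subsection{Planar graphs}

Let $\Pi_0$ be a cycle with six edges, drawn in the plane. Given a plane graph
$\Pi_j$ whose inner faces are hexagons, we obtain $\Pi_{j+1}$ as follows. First
subdivide every edge by a midpoint. Then, inside each inner face with midpoints
$m_1,\ldots,m_6$ in cyclic order,
\begin{itemize}
\item draw a cycle $a_1b_1a_2b_2\ldots a_6b_6$ and the six edges $m_ta_t$, and
\item place a vertex $z$ inside this cycle and join it to each $b_t$ by a path of
two edges.
\end{itemize}
This divides the face into twelve hexagons, six outside of the new cycle and six
inside. So $\Pi_j$ has $O(12^j)$ vertices. Old vertices keep their degree, and
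hence all degrees are at most $6$.

An \emph{expansion} of $\Pi_L$ is a graph with unit edge lengths that arises by
replacing each edge of $\Pi_L$ by a path of $7$, $8$, or $9$ edges, and then
attaching at most one leaf to each vertex. For $j\leq L$, an expansion contains a
subdivision $\Sigma_j$ of $\Pi_j$, and
$\Sigma_0\subseteq\dots\subseteq\Sigma_L$. An edge of $\Pi_j$ corresponds to a
path in $\Sigma_j$, which we call a \emph{$j$-segment}. Its length is between
$7\lambda_j$ and $9\lambda_j$, where $\lambda_j=2^{L-j}$.

\begin{lem}\label{lem:convex}
In an expansion, every shortest path with both ends in $\Sigma_j$ is contained
in $\Sigma_j$.
\end{lem}
\begin{proof}
Such a path $P$ contains no leaf, so there is a least $i\geq j$ with
$P\subseteq\Sigma_i$. Suppose that $i>j$. Then a subpath $Q$ of $P$ runs through
the interior of a face of $\Pi_{i-1}$, between two midpoints $m_s$ and $m_t$. Let
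$q\in\{1,2,3\}$ be the cyclic distance of $s$ and $t$. The path $Q$ uses the
$i$-segments $m_sa_s$ and~$a_tm_t$. In between it uses at least $2q$ further
$i$-segments if it avoids $z$, and at least $6\geq 2q$ if it visits~$z$. So $Q$
has length at least $(14q+14)\lambda_i$. The route along the boundary of the face
has length at most $18q\lambda_i$, which is smaller since $q\leq 3$. This is a
contradiction.
\end{proof}

\begin{lem}\label{lem:expansion}
The expansions of the graphs $\Pi_L$, $L\geq 0$, have uniformly sparse hubs.
\end{lem}
\begin{proof}
Every vertex of $\Sigma_{i+1}$ can reach $\Sigma_i$ along at most four
$(i+1)$-segments. Hence a vertex of $\Sigma_L$ that lies in a face of $\Pi_j$ is
within distance $36\sum_{i>j}\lambda_i\leq 36\lambda_j$ of the boundary of this
face. The boundary is a cycle of length at most $54\lambda_j$. So any two
vertices of $\Sigma_L$ in the same closed face of $\Pi_j$ are at distance at most
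$99\lambda_j$.

Consider a shortest path that avoids $V(\Pi_j)$, and delete any leaves at its
ends. If it misses $\Sigma_j$, it lies in one face of $\Pi_j$. Otherwise, by
Lemma~\ref{lem:convex}, its vertices in $\Sigma_j$ form a subpath of the interior
of one $j$-segment, and so it lies in the at most two inner faces incident to
this segment. The original path thus has length at most
$198\lambda_j+2\leq 200\lambda_j$.

For $r<200$ let $Y(r)$ consist of all vertices. This set is sparse because the
degrees are at most~$7$. For $r\geq 200$ take the least $j$ with
$200\lambda_j\leq r$, and let $Y(r)=V(\Pi_j)$. We have just seen that it hits all
shortest paths longer than $r$. If $j=0$ there are only six hubs. If $j>0$ then
$r<400\lambda_j$. By Lemma~\ref{lem:convex}, two hubs in a ball of radius
$\beta r$ are then joined by a path of at most $800\beta/7$ edges in~$\Pi_j$.
Hence the ball contains at most $6^{O(\beta)}$ hubs.
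\end{proof}

\begin{lem}\label{lem:tw}
The treewidth of $\Pi_L$ is at least $2^L/3-1$.
\end{lem}
\begin{proof}
Divide the outer cycle of $\Pi_L$ into consecutive arcs $Q_1,\ldots,Q_4$ with at
least $2^L$ edges each. Apply Lemma~\ref{lem:convex} with $j=0$ to the expansion
in which all paths have seven edges. It shows that opposite arcs are at distance
at least $2^L$ in $\Pi_L$.

Let $Z$ be a vertex set that meets all $Q_1$-$Q_3$-paths. Triangulate $\Pi_L$ by
placing a new vertex in every inner face. Colour $Z$ and the new vertices blue,
and all other vertices red. By the Hex lemma (cf.~\cite{Gal79}), a two-coloured
triangulated disc has a red $Q_1$-$Q_3$-path or a blue $Q_2$-$Q_4$-path. There is
no red one, so there is a blue one. Its ends are in $Z$, and consecutive vertices
of $Z$ on it share a hexagon, so that they are at distance at most $3$ in
$\Pi_L$. Hence $|Z|\geq 2^L/3$.

By Menger's theorem there are at least $2^L/3$ disjoint $Q_1$-$Q_3$-paths, and in
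the same way there are that many disjoint $Q_2$-$Q_4$-paths. Each path of the
first kind meets each path of the second kind. The unions of one path of each
kind thus form a bramble of order at least $2^L/3$, which implies the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $\gamma$ denote the domination number. Computing $\gamma(F)$ is NP-hard for
planar graphs $F$ of maximum degree $3$~\cite{GJ79}. Such a graph is a minor of
the $t\times t$ grid for some $t=O(|V(F)|)$, and a model can be computed in
polynomial time~\cite{TT89}. In a planar graph of treewidth more than $5t$, a
model of the $t\times t$ grid can be found in polynomial
time~\cite[Theorem~7.23]{Cyg15}. By Lemma~\ref{lem:tw} this applies to $\Pi_L$ for
some $L=\log t+O(1)$, and $\Pi_L$ then has $t^{O(1)}$ vertices. Since $F$ has
maximum degree $3$, its minor model in $\Pi_L$ yields a subgraph of $\Pi_L$ that is
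a subdivision of $F$.

On each path that represents an edge of $F$, replace one edge by a path of
length~$7$. Replace all other edges of $\Pi_L$ by paths of length $9$. The
resulting graph has an induced subgraph $F'$ in which every edge of $F$ has
become a path of length $1$ modulo $3$. Let $N$ be the set of vertices at
distance at least $2$ from $F'$. Attaching a leaf to each vertex of $N$ gives an
expansion $G$ of $\Pi_L$. We claim that
\begin{equation}\label{eq:gamma}
\gamma(G)=|N|+\gamma(F')=|N|+\gamma(F)+\tfrac13\bigl(|V(F')|-|V(F)|\bigr).
\end{equation}

A vertex at distance $1$ from $F'$ has exactly two neighbours, one in $F'$ and one
in $N$. So $N$ together with a dominating set of $F'$ dominates $G$. Conversely,
a dominating set of $G$ contains each vertex of $N$ or its leaf, and none of
these dominates a vertex of $F'$. Its other vertices dominate~$F'$, and they still
do so after those outside of $F'$ are moved to their neighbour in $F'$. This
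proves the first equality.

The second is the well-known fact that replacing an edge $uv$ by a path $uabcv$
raises $\gamma$ by one. Indeed, an old dominating set can be extended by $c$ if it
contains $u$, otherwise by $a$ if it contains $v$, and otherwise by $b$. A new
dominating set contains at least one of $a,b,c$. If it contains exactly one, this
vertex can be deleted, and if it contains more, they can be replaced by $u$.

For $k<|V(G)|$, the optimum \kc{} cost of $G$ is $1$ if $\gamma(G)\leq k$, and at
least $2$ otherwise. So the hardness follows from~\eqref{eq:gamma} and
Lemma~\ref{lem:expansion}.

It remains to bound the other three parameters (see~\cite{Blu19} for their
definitions). Since we hit all shortest paths, it does not matter how ties are
broken. On scales $r=O(1)$ the bounds follow from the bounded degree, so let $r$
be large and let $v$ be a vertex. The paths that have to be hit according
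to~\cite{ADFGW16} are longer than $r-2$ and meet $B_v(2r+1)$. Each has a subpath
longer than $r/2$ inside $B_v(4r)$, and so $Y(r/2)\cap B_v(4r)$ hits them all. The
branches that the skeleton dimension counts at distance $r$ from $v$ contain
disjoint shortest paths longer than $r/4$ inside $B_v(2r)$, so there are at most
$s(8)$ of them. Finally, unless the whole graph lies in one ball of radius
$r/2$, every vertex is within distance $r$ of $Y(r/2)$. Then $B_v(2r)$ is covered
by $s(6)$ balls of radius $r$.
\end{proof}

\subsection{Lower bounds on the running time}

The next lemma adds long edges to any graph that is laid out in a grid. It is a
variant of the generative model in~\cite{AFGW10}, with travel time proportional
to the square root of the grid distance.

\begin{lem}\label{lem:highways}
Let $F$ be a graph with edge lengths in $[1,4]$, and let $W$ be a set of
\emph{core} vertices such that every other vertex has a neighbour in $W$. Let
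$p\colon V(F)\to\mathbb{N}^d$ be injective on $W$, with
$\|p(u)-p(v)\|_\infty\leq 1$ for each edge $uv$. In polynomial time we can add
edges of length at least $8$ between core vertices, such that the resulting graph
is connected and has, for every $r>0$, a set $Y(r)\subseteq W$ that
\begin{enumerate}
\item hits every shortest path that is longer than $r$ and contains a core
vertex, and
\item has at most $(2\beta)^{O(d)}$ vertices in any ball of radius $\beta r$, for
all $\beta\geq 1$.
\end{enumerate}
Moreover, $Y(r)=W$ for $r\leq 2$.
\end{lem}
\begin{proof}
Write $\Delta(u,v)=\|p(u)-p(v)\|_\infty$. For $i\geq 0$, partition $\mathbb{N}^d$
into aligned \emph{$i$-cubes} with $4^i$ points per side. From each $i$-cube that
meets $p(W)$, put the core vertex with the lexicographically smallest position
into $Y_i$. Then $W=Y_0\supseteq Y_1\supseteq\cdots$, and eventually $|Y_i|=1$.
Join any distinct $u,v\in Y_i$ with $\Delta(u,v)\leq 4^{i+1}$ by an edge of length
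$2^{i+3}$. Of parallel edges we keep the shortest.

An edge $uv$ of length $\ell$ has $\Delta(u,v)\leq\ell^2$. So the ends of a path of
length $L$ whose edges have length at most $m$ satisfy $\Delta\leq mL$. In
particular, $\Delta(u,v)\leq\dist(u,v)^2$ for all $u,v$.

For a bound in the other direction, let $u_0\in W$ be $u$ or a neighbour of $u$
in $F$. Let $u_j$ be the vertex of $Y_j$ in the $j$-cube of $u_0$, and define
$v_j$ in the same way. Then $\dist(u_j,u_{j+1})\leq 2^{j+3}$. For the least $j$
with $4^j\geq\Delta(u,v)+2$ we have $\Delta(u_j,v_j)\leq 3\cdot 4^j$, and thus
$\dist(u_j,v_j)\leq 2^{j+3}$. Altogether,
\[
\dist(u,v)\leq 8+2(2^{j+3}-8)+2^{j+3}\leq 24\cdot 2^j\leq 48\sqrt{\Delta(u,v)+2}.
\]

Now consider a shortest path of length $L\geq 1$ that avoids $Y_i$, where
$i\geq 1$. Its edges have length at most $2^{i+2}$. The two bounds give
$L^2\leq 48^2(2^{i+2}L+2)$, and so $L\leq\mu 2^i$ for $\mu=8\cdot 48^2$.

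Let $Y(r)=Y_i$, where $i=0$ if $r<2\mu$, and otherwise $i$ is the largest index
with $\mu2^i\leq r$. The first property follows. In both cases $r<2\mu 2^i$. So
the vertices $u$ of a ball $B_v(\beta r)$ satisfy
$\Delta(u,v)\leq(2\mu\beta)^24^i$, and they lie in at most
$(2(2\mu\beta)^2+2)^d$ different $i$-cubes. Each of these contains at most one
vertex of $Y_i$.
\end{proof}

If $W$ is a vertex cover of $F$, we obtain uniformly sparse hubs with
$s(\beta)=(2\beta)^{O(d)}$. We apply this to two problems on grids. One is
\pname{Dominating Set}. The other is \pname{$d$-dimensional $\leq$-CSP}, where we
are given a finite set $\mathcal A\subseteq\mathbb{N}^d$ and a non-empty set
$D_a\subseteq\{1,\ldots,N\}^d$ for each $a\in\mathcal A$. The task is to choose
vectors $x^a\in D_a$ such that $x^a_i\leq x^b_i$ whenever $b=a+e_i$, where $e_i$
is the $i$th unit vector.

\begin{thm}\label{thm:known}
Let $d\geq 2$ be fixed and assume ETH.
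\begin{enumerate}
\item \pname{Dominating Set} on $n$-vertex induced subgraphs of the
$d$-dimensional grid, given with their coordinates, cannot be solved in time
$2^{o(n^{1-1/d})}$~\cite{dB20}.
\item \pname{$d$-dimensional $\leq$-CSP} instances of size $n$ cannot be solved in
time $f(|\mathcal A|)\cdot n^{o(|\mathcal A|^{1-1/d})}$, for any computable
$f$~\cite{MS14}.
\end{enumerate}
For $d=2$ the second problem contains \pname{Grid Tiling with $\leq$}, and is
W[1]-hard for parameter $|\mathcal A|$~\cite{Cyg15}.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For every fixed $d\geq 2$ we give two reductions, both producing graphs of highway
dimension $2^{O(d)}$. Given a large $h$, we can then choose $d=\Theta(\log h)$ such
that this bound is at most $h$. The theorem follows from Theorem~\ref{thm:known},
with a constant $c$ for which $c/\log h>1/d$.

\emph{Approximation.} Apply Lemma~\ref{lem:highways} to an induced subgraph $F$ of
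the grid, with unit lengths and $W=V(F)$. In the resulting graph, two distinct
vertices are at distance $1$ if they are adjacent in $F$, and at distance at least
$2$ otherwise. Hence a $(2-\eps)$-approximation decides whether $F$ has a
dominating set of size $k$. The number of vertices is unchanged, and $k\leq n$.

\emph{Exact solutions.} As in~\cite{FM20,CS22}, we encode the inequalities of a
$\leq$-CSP instance by small differences in length. Let $\delta=1/(2N+2)$. For
each $a\in\mathcal A$, create core vertices $z_a$, $o_a$, and
$y^+_{a,i},y^-_{a,i}$ for $1\leq i\leq d$. For each $x\in D_a$, create a
\emph{candidate} with edges
\begin{center}
to $z_a$ of length $4$,\quad to $o_a$ of length $2$,\quad and to $y^\pm_{a,i}$ of
length $2\pm\delta x_i$.
\end{center}
For each pair $a$ and $b=a+e_i$ in $\mathcal A$ and each $t\in\{1,\ldots,N\}$,
create a \emph{test vertex} with edges
\begin{center}
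to $y^+_{a,i}$ of length $2-\delta t$,\quad and to $y^-_{b,i}$ of length
$2+\delta(t+1)$.
\end{center}
Place the $2d+2$ core vertices of $a$ at distinct points of
$\{a\}\times\{0,1\}^{d+1}$, and the candidates and test vertices of $a$ at
$(a,0)$. The core is a vertex cover, so Lemma~\ref{lem:highways} yields a graph of
highway dimension $2^{O(d)}$. All its edges have length at least $3/2$, and so a
path of length at most $4$ has at most two edges, none of which is an added one.
Set $k=|\mathcal A|$.

The ball $B_{z_a}(4)$ consists of $z_a$ and the candidates of $a$. These $k$ balls
are disjoint, so a solution of cost at most $4$ has exactly one center in each of
them and no others. Among the vertices of these balls, only the candidates of $a$
are within distance $4$ of $o_a$. Thus the solution selects one candidate
$x^a\in D_a$ for each $a$. Any such selection covers all core vertices, and it
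covers all candidates via the vertices $o_a$. It covers the test vertex for $a$,
$b=a+e_i$, and $t$ if and only if $x^a_i\leq t$ or $x^b_i\geq t+1$. This holds for
all $t$ if and only if $x^a_i\leq x^b_i$. So the optimum cost is at most $4$ exactly
if the $\leq$-CSP instance has a solution. For $d=2$ this also proves
W[1]-hardness.
\end{proof}

\subsection{Computing the highway dimension}

On one narrow range of scales we encode a formula by a vertex cover problem
similar to \pname{Fair Vertex Cover} in~\cite{BDFGZ22}. Lemma~\ref{lem:highways}
takes care of all larger scales.

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
Take a CNF formula with variables $x_1,\ldots,x_N$ and $m$ clauses, none of which
contains a variable twice. We first lay it out in a grid. The cell $(i,j)$, for
$i\leq N$ and $j\leq m$, has variables $x_{i,j}$ and $s_{i,j}$, and the following
clauses:
\begin{itemize}
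\item two clauses expressing $x_{i,j}\leftrightarrow x_{i,j-1}$, if $j>1$;
\item the clause $\neg s_{i,j}\vee s_{i-1,j}\vee\ell_{i,j}$, where $\ell_{i,j}$ is
the literal of $x_i$ in the $j$th clause, written with $x_{i,j}$, and terms that do
not exist are omitted;
\item the clause $s_{N,j}$, if $i=N$.
\end{itemize}
The new formula is satisfiable if and only if the old one is. Each cell has four
literals and at most four clauses. Each clause $C$ has $|C|\leq 3$ literals, all
from its own cell or an adjacent one.

The graph $F$ has a core vertex for each literal and each clause. Complementary
literals are joined by an edge of length $5/4$, and each clause is joined to its
literals by edges of length $2$. Each clause $C$ also gets $M-|C|$ \emph{pads},
where a pad is an edge of length $5/4$ whose two new endpoints are joined to $C$
by edges of length $2$. Place the core vertices of cell $(i,j)$ at distinct points
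of $\{(i,j)\}\times\{0,1\}^3$, place the pads at their clause, and apply
Lemma~\ref{lem:highways} with $d=5$. The sets $Y(r)$ are locally $s$-sparse for a
constant $s$ that does not depend on $M$. We fix $M=\max\{s,7\}$.

For $r<1$, balls of radius $2r$ have at most two vertices, so all vertices can be
hubs. For $r\geq 5/4$, every path longer than $r$ contains a core vertex, so $Y(r)$
is a locally $s$-sparse shortest path cover. For $r\in[1,5/4)$, the shortest paths
with length in $(r,2r]$ are exactly the edges of $F$, and the balls of radius $2r$
are the closed neighbourhoods in $F$. Hence the highway dimension is at most $M$ if
and only if $F$ has a vertex cover with at most $M$ vertices in every closed
neighbourhood.

Given a satisfying assignment, take all clauses, all false literals, and one
vertex of each pad. The closed neighbourhood of a clause $C$ then contains at most
$1+(|C|-1)+(M-|C|)=M$ chosen vertices. That of a literal is a ball of radius $2$
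consisting of vertices of $Y(1)=W$, so it has at most $s$ vertices. That of a pad
vertex has three.

Conversely, a vertex cover with the stated property contains each clause $C$, as
otherwise it would contain at least $2(M-3)>M$ pad vertices adjacent to $C$. It
also contains a vertex of each pad, and therefore it misses some literal of $C$.
It cannot miss two complementary literals. So setting the missed literals to true
satisfies the formula.
\end{proof}

\section{Generalizations of the \texorpdfstring{\kc{}}{k-Center} problem}
\label{sec:general}

In the \pname{weighted $k$-Center} problem the vertices have positive integer
weights, and the total weight of the centers must be at most $k$. A feasible
solution has at most $k$ centers, so Theorem~\ref{thm:decomp} applies as it stands.
In Lemma~\ref{lem:dp} we minimize the total weight of the centers in place of their
number. Hence Theorem~\ref{thm:alg} holds for this problem too. This improves both
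the factor~$2$ and the dependence on $k$ of the algorithm for it in~\cite{Fel19}.

In the \pname{$k$-Supplier} problem the centers must be chosen from a given set of
suppliers, and only a given set $U$ of clients has to be covered. For radius
$\rho=1$, let $V'$ consist of the clients and of the suppliers within distance $1$
of some client. We run the proof of Theorem~\ref{thm:decomp} starting from $W=V'$.
If a solution of cost $1$ exists, then each vertex of $V'$ can be reached from one
of its $k$ centers by at most two links. Any two vertices that are reached from
the same center are joined by a chain of at most four links. So the argument that
bounds the size of $S$ again shows that at most two of them are marked. We obtain
a portal tree for $V'$ with the same bound on the depth, and in Lemma~\ref{lem:dp}
we allow centers only at suppliers. Thus Theorem~\ref{thm:alg} also holds for
\pname{$k$-Supplier}, with or without weights.

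\section{Open problems}

We have not optimized the constants $h_0$ and $M$, and the values that our proofs
give are large. What is the smallest highway dimension for which beating the
factor $2$ is NP-hard? Similarly, Theorems~\ref{thm:alg} and~\ref{thm:lower}
determine the exponent $1-\Theta(1/\log h)$ only up to the hidden constant, which
may well depend on the chosen definition.

Theorem~\ref{thm:recognition} is specific to Definition~\ref{dfn:hd}. Under the
definitions of~\cite{AFGW10,ADFGW11,FFKP18} the highway dimension can be computed
in time $n^{O(h)}$, and we leave open whether it is fixed-parameter tractable.
Finally, it would be interesting to know for which other bottleneck problems
of~\cite{HS86} portal trees lead to subexponential algorithms.

\end{document}
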